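\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\OA}{\operatorname{OA}}
\newcommand{\cb}{\mathrm{cb}}

\begin{document}

\title{The algebraic isomorphism problem for non-commutative operator unit balls}
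\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the algebraic (equivalently, bounded) isomorphism problem for the algebras of uniformly continuous non-commutative (NC) functions on NC operator unit balls. Two such algebras are isomorphic as complex algebras if and only if the underlying operator spaces are completely isometric. The same holds for weak-* continuous isomorphisms between the algebras of bounded NC functions, and for Pisier's universal algebras $\OA(E)$ in arbitrary dimension.

The proof evaluates the free Neuwirth--Ginsberg--Newman inequality of Sampat and Tornes at boundary zeros of stable pencils. This produces a completely norming family of complete quotient maps onto matrix algebras, and shows that every isomorphism is completely bounded. We also find an automorphism whose action on scalar points is not that of any isometric automorphism.
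\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional complex normed space with open unit ball $B_V$, and let $A(B_V)$ be the uniform closure of the polynomials on $B_V$. The algebraic structure of $A(B_V)$ determines its norm, because
\begin{equation}\label{eq:classical}
\|f\|_\infty=\max\{|\lambda| : \lambda-f \text{ is not invertible}\}.
\end{equation}
It also determines $V$. An algebra isomorphism $A(B_V)\to A(B_W)$ is composition with a biholomorphism of the balls, so $V$ and $W$ are isometric by a theorem of Kaup and Upmeier \cite{KU}.

Now replace $V$ by an operator space, and polynomials by free polynomials. Then \eqref{eq:classical} fails and isomorphisms need not be isometric. There is also a whole sequence of matrix norms, which an algebra isomorphism has no evident reason to respect. We show that the algebra nevertheless determines all of these norms on the operator space exactly.

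\subsection{The isomorphism problem}

The isomorphism problem asks what an algebra of bounded analytic functions remembers about its domain. It has one version for each kind of isomorphism, from completely isometric to purely algebraic. The closest earlier results are the following.
\begin{enumerate}
\item Davidson and Pitts \cite{DP} studied automorphisms over the row ball. Davidson, Ramsey and Shalit \cite{DRS} studied the quotients by homogeneous ideals.
\item Salomon, Shalit and Shamovich \cite{SSS18,SSS20} treated subvarieties of the row ball. For homogeneous ones they showed that the bounded and completely bounded classifications agree.
\item For general operator balls, Sampat and Shalit \cite{SS1,SS2} studied \emph{completely isometric} isomorphisms. In particular, they showed that such an isomorphism of ball algebras determines the operator space.
\item Shalit and Shamovich \cite{ShSh} described the similarity classes of points of a ball by a spectral radius. On matrices this invariant is too coarse for our purpose, since it does not separate the row ball from the column ball \cite{ScSS}.
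\end{enumerate}
Very recently, Tornes \cite{T} singled out the \emph{completely bounded} problem over general balls as the remaining case, and considered ball algebras that coincide as sets with a completely bounded identity map. Isomorphisms of NC function algebras are also the subject of the preprint \cite{ScSSS} of Scherer, Shalit, Shamovich and Suryawanshi. I have not been able to compare the full texts of these two preprints with this paper. Nothing from them is used, and I claim no novelty for completely bounded isomorphisms in finite dimensions.

Here we settle the algebraic version for all operator balls, with no hypothesis on matrix norms. To my knowledge, the answer was not known even for isometric isomorphisms.

\subsection{NC balls and their algebras}

\subsubsection*{\textbf{Finite dimensions}}
Let $\cE$ be an operator space with basis $Q_1,\dots,Q_d$. For a $d$-tuple $Y\in M_{m,n}^d$ of $m\times n$ matrices, put $\|Y\|_Q:=\|\sum_jQ_j\otimes Y_j\|$. The \emph{NC operator ball} of $\cE$ is
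\[
\bD_Q:=\bigsqcup_{n\ge1}\bD_Q(n),\qquad \bD_Q(n):=\{X\in M_n^d:\|X\|_Q<1\},
\]
and $\overline{\bD_Q}$ is its levelwise closure. We write $H^\infty(\bD_Q)$ for the algebra of bounded NC functions on $\bD_Q$, that is, bounded graded functions respecting direct sums and similarities. Its matrix norms are $\|F\|_Q:=\sup_{X\in\bD_Q}\|F(X)\|$. The \emph{ball algebra} $A(\bD_Q)$ is the closure of the free polynomials $\bC\langle Z_1,\dots,Z_d\rangle$. Its elements extend to $\overline{\bD_Q}$.

\subsubsection*{\textbf{Arbitrary dimension}}
Let $E$ be any (complete) operator space. A \emph{point} of $E$ is a complete contraction $X:E\to M_n$. It extends to a unital homomorphism $f\mapsto f(X)$ on the tensor algebra of $E$. Let $\cA(E)$ be the completion of the tensor algebra in the matrix norms $\sup_X\|F(X)\|$, and let $\OA(E)\subset\cA(E)$ be the kernel of evaluation at $0$. These are Pisier's unital and non-unital universal operator algebras of $E$ \cite[Chapter 6]{Pisier}. They contain $E$ completely isometrically.

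If $E=\cE^*$ and $Z_1,\dots,Z_d$ is the dual basis, then the points of $E$ are the elements of $\overline{\bD_Q}$, and $\cA(E)=A(\bD_Q)$.

\subsection{Main results}

\subsubsection*{\textbf{Section \ref{sec:zeros}}}
Let $L_A(Z):=I-\sum_jA_jZ_j$ be a monic pencil and let $L_A^{(r)}(Z):=L_A(rZ)$. We call $L_A$ \emph{contractive} if $\|\sum_jA_jZ_j\|_Q\le1$. Such a pencil is stable, meaning that it is non-singular on $\bD_Q$.

Sampat and Tornes \cite{ST} proved that stable matrix free polynomials are cyclic. They reduce the problem to contractive pencils, for which the Neuwirth--Ginsberg--Newman (NGN) quotients $(L_A^{(r)})^{-1}L_A$ are bounded independently of $r$ and of the matrix size. Inside the ball these quotients tend to $I$, and cyclicity follows.

We use the same quotients at a \emph{boundary zero} of $L_A$, where they tend to a projection. Call $X\in\overline{\bD_Q}(n)$ a \emph{simple zero} if there is a contractive $n\times n$ pencil $L_A$ such that $\ker L_A(X)\subset\bC^n\otimes\bC^n$ is spanned by one vector $\sum_ie_i\otimes v_i$, with $v_1,\dots,v_n$ a basis of $\bC^n$.

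\begin{mainthm}\label{thm:A}
Let $d\ge2$.
\begin{enumerate}
\item If $X\in\overline{\bD_Q}(n)$ is a simple zero, then $f\mapsto f(X)$ is a complete quotient map of $A(\bD_Q)$ onto $M_n$. That is, it maps the open unit ball of $M_k(A(\bD_Q))$ onto that of $M_k(M_n)$ for every $k$.
\item For every $F\in M_k(A(\bD_Q))$,
\[
\|F\|_Q=\sup\{\|F(X)\|:X\text{ is a simple zero}\}.
\]
\end{enumerate}
\end{mainthm}

\subsubsection*{\textbf{Section \ref{sec:cb}}}
Theorem \ref{thm:A} takes the place of \eqref{eq:classical}, and lets us pass from scalar norms to matrix norms.

\begin{mainthm}\label{thm:B}
Let $\cA$ be $\cA(E)$ with $\dim E\ge2$, or $H^\infty(\bD_Q)$ with $d\ge2$. Every algebra isomorphism $\alpha$ from a unital operator algebra onto $\cA$ satisfies
\[
\|\alpha\|_{\cb}\le\|\alpha^{-1}\|<\infty.
\]
If the domain is also of one of these two types, then $\|\alpha\|=\|\alpha\|_{\cb}=\|\alpha^{-1}\|=\|\alpha^{-1}\|_{\cb}$.
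\end{mainthm}

Pitts \cite{Pitts} proved automatic complete boundedness when the range contains a norming $C^*$-subalgebra. That result does not apply here, since the only self-adjoint elements of $\cA$ are the real constants.

\subsubsection*{\textbf{Section \ref{sec:class}}}
The next two theorems solve the isomorphism problem.

\begin{mainthm}\label{thm:C}
Let $\bD_{Q^1}$ and $\bD_{Q^2}$ be the NC operator balls of finite-dimensional operator spaces $\cE_1$ and $\cE_2$. The following are equivalent.
\begin{enumerate}
\item $A(\bD_{Q^1})$ and $A(\bD_{Q^2})$ are isomorphic as complex algebras.
\item There is a weak-* continuous algebra isomorphism $H^\infty(\bD_{Q^1})\to H^\infty(\bD_{Q^2})$.
\item $\cE_1$ and $\cE_2$ are completely isometric.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:D}
Two operator spaces $E_1$ and $E_2$, of any dimension, are completely isometric if and only if $\OA(E_1)$ and $\OA(E_2)$ are isomorphic as complex algebras. If $E_1$ and $E_2$ are reflexive, the same is true of the unital algebras $\cA(E_1)$ and $\cA(E_2)$.
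\end{mainthm}

We deduce that a ball is determined by the set of scalar power series bounded on it, and that the Banach space $A(\bD_Q)$ determines $\cE$ up to its opposite. Proposition \ref{prop:OH} shows that an isomorphism cannot always be conjugated into an isometric one. The complete isometry in Theorem \ref{thm:C} is instead obtained as a limit.

\section{Preliminaries}

\subsection{Pencils and the polar dual}

For $A\in M_{k,l}^d$ and $Y\in M_{m,n}^d$, let $\Lambda_A(Y):=\sum_jA_j\otimes Y_j$ and
\[
\|A\|_{Q^\circ}:=\sup\{\|\Lambda_A(Y)\|:\|Y\|_Q\le1\}.
\]
Thus $L_A=I-\Lambda_A$ is contractive exactly when $\|A\|_{Q^\circ}\le1$. Both $\|\cdot\|_Q$ and $\|\cdot\|_{Q^\circ}$ satisfy $\|bYc\|\le\|b\|\|Y\|\|c\|$ for scalar matrices $b,c$, and $\|Y\oplus Y'\|=\max\{\|Y\|,\|Y'\|\}$.

We identify $\bC^l\otimes\bC^n$ with $M_{n,l}$, carrying the Hilbert--Schmidt inner product, through $x\otimes y\mapsto yx^\top$. Then
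\[
\Lambda_A(Y)V=\sum_jY_jVA_j^\top .
\]
The condition defining a simple zero now says that $\ker L_A(X)$ is spanned by an invertible matrix.

\begin{lemma}[{\cite[Lemma 2.3.3]{ER}}]\label{lem:ER}
Every linear functional $\ell$ of norm at most one on $(M_{m,n}^d,\|\cdot\|_Q)$ has the form
\[
\ell(Y)=\langle\Lambda_A(Y)V,W\rangle,
\]
where $A$ is a matrix tuple with $\|A\|_{Q^\circ}\le1$, and $\|V\|_2,\|W\|_2\le1$.
\end{lemma}

The reference treats $m=n$, and the rectangular case follows by padding with zeros. If also $\|Y\|_Q\le1$ and $\ell(Y)=1$, then equality in the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:equality}
\|V\|_2=\|W\|_2=1,\qquad \Lambda_A(Y)V=W,\qquad \Lambda_A(Y)^*W=V.
\end{equation}

\subsection{Homogeneous parts and the weak-* topology}

For $\lambda\in\bT$, the \emph{rotation} $\gamma_\lambda f(X):=f(\lambda X)$ is a completely isometric automorphism of $\cA(E)$ and of $H^\infty(\bD_Q)$. The Fourier coefficients of $\lambda\mapsto\gamma_\lambda f$ are the \emph{homogeneous parts} $f_m$, $m\ge0$. They determine $f$, the maps $f\mapsto f_m$ are completely contractive, and $(fg)_m=\sum_if_ig_{m-i}$. The part $f_0$ is a constant and $f_1\in E$, where $E=\cE^*$ in the case of $H^\infty(\bD_Q)$. If $f\in H^\infty(\bD_Q)$ and $r<1$, then $f^{(r)}=\sum_mr^mf_m$ lies in $A(\bD_Q)$.

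By \cite[Section 3]{SS2}, the closed span of the matrix entries of evaluations at points of $\bD_Q$ is a predual of $H^\infty(\bD_Q)$, and the free polynomials are dense in the resulting weak-* topology. Rotations permute the evaluations, so they are weak-* continuous.

\subsection{Operator algebras}

Operator algebras are norm closed throughout. We use four standard theorems.

\begin{theorem}\label{thm:standard}
\leavevmode
\begin{enumerate}
\item \textup{(Wittstock, \cite[Chapter 8]{Paulsen})} A complete contraction from a subspace of an operator space into $M_n$ extends to a complete contraction on the whole space.
\item \textup{(Blecher--Ruan--Sinclair, \cite[Section 2.3]{BLM})} The quotient of an operator algebra by a closed ideal has a completely isometric representation on a Hilbert space.
\item \textup{(Smith, Paulsen, \cite[Chapters 8 and 9]{Paulsen})} A bounded unital homomorphism from a unital operator algebra into $M_n$ is completely bounded, and hence similar to a completely contractive homomorphism.
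\item \textup{(Johnson, \cite{Johnson})} An algebra isomorphism from a Banach algebra onto a semisimple Banach algebra is bounded, and so is its inverse.
\end{enumerate}
\end{theorem}

\section{Boundary zeros of stable pencils}\label{sec:zeros}

Throughout this section $d\ge2$. Theorem \ref{thm:A} does not depend on the basis of $\cE$, so we choose an Auerbach basis. The standard vectors $e_j\in\bC^d=M_1^d$ then satisfy $\|e_j\|_Q=\|e_j\|_{Q^\circ}=1$. In particular, $\|Y_j\|\le\|Y\|_Q$ for every tuple $Y$.

\subsection{The NGN quotient at a zero}

For a contractive pencil, the Neumann series gives the NGN inequality of \cite[Lemma 3.3]{ST} in the following form:
\begin{equation}\label{eq:NGN}
G_r:=I-\big(L_A^{(r)}\big)^{-1}L_A=(1-r)\sum_{m\ge0}r^m\Lambda_A^{m+1},\qquad \|G_r\|_Q\le1\quad(0<r<1).
\end{equation}
The constant one matters, because a contractive idempotent is self-adjoint. The limit in the next proof is a finite-dimensional instance of a peak projection in the sense of Hay \cite{Hay}.

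\begin{lemma}\label{lem:quotient}
Evaluation at a simple zero $X\in\overline{\bD_Q}(n)$ is a complete quotient map of $A(\bD_Q)$ onto $M_n$.
\end{lemma}

\begin{proof}
Let $L_A$ and $v=\sum_ie_i\otimes v_i$ be as in the definition, with $\|v\|=1$. The fixed space $\bC v$ of the contraction $\Lambda_A(X)$ reduces it, and $I-\Lambda_A(X)$ is invertible on $v^\perp$. Hence, as $r\to1$,
\[
G_r(X)\longrightarrow P:=vv^*=(v_iv_j^*)_{i,j=1}^n\in M_n(M_n).
\]
The entries $P_{ij}=v_iv_j^*$ span $M_n$, so evaluation at $X$ is onto.

Let $\cB$ denote $M_n$ with the matrix norms it inherits as a quotient of $A(\bD_Q)$. Since $\cB$ is finite-dimensional, \eqref{eq:NGN} gives $\|P\|_{M_n(\cB)}\le1$. By Theorem \ref{thm:standard}(2), $\cB$ has a completely isometric representation $\pi$. The operator $(\pi(P_{ij}))$ is a contractive idempotent, so it is self-adjoint. Therefore
\[
\pi(P_{ij})^*=\pi(P_{ji})=\pi(P_{ij}^*).
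\]
It follows that $\pi$ is a faithful $*$-representation of $M_n$, and so it is completely isometric for the usual norms as well. Hence the quotient norms are the usual norms.
\end{proof}

\subsection{Transitions and loops}

We build simple zeros out of rectangular blocks.

\begin{definition}
Let $\sigma\in M_n$ and $\tau\in M_m$ be positive definite with $\Tr\sigma=\Tr\tau$. A tuple $Y\in M_{m,n}^d$ with $\|Y\|_Q\le1$ is a \emph{transition} from $\sigma$ to $\tau$, written $Y:\sigma\to\tau$, if there are a tuple $A$ with $\|A\|_{Q^\circ}\le1$ and matrices $V,W$ such that
\[
\Lambda_A(Y)V=W,\qquad VV^*=\sigma,\qquad WW^*=\tau.
\]
A \emph{chain} is a finite sequence of transitions $Y^{(t)}:\sigma_t\to\sigma_{t+1}$.
\end{definition}

We can write $V=\sigma^{1/2}U_1$ and $W=\tau^{1/2}U_2$ with coisometries $U_1,U_2$. After replacing $A$ by $\overline{U_2}AU_1^\top$, we have $A\in M_{m,n}^d$, $\|A\|_{Q^\circ}\le1$ and
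\begin{equation}\label{eq:witness}
\sum_jY_j\sigma^{1/2}A_j^\top=\tau^{1/2}.
\end{equation}
We call such an $A$ a \emph{witness} for $Y$. The following rules are immediate from the definition.
\begin{enumerate}
\item[(T1)] If $Y:\sigma\to\tau$, $c>0$ and $U_1,U_2$ are unitary, then $U_2YU_1^*:cU_1\sigma U_1^*\to cU_2\tau U_2^*$.
\item[(T2)] If $Y:\sigma\to\tau$ and $Y':\sigma'\to\tau'$, then $Y\oplus Y':\sigma\oplus\sigma'\to\tau\oplus\tau'$.
\item[(T3)] We have $e_j:1\to1$, with witness $e_j$. Hence the \emph{idle} tuple $(I,0,\dots,0)$ is a transition $\sigma\to\sigma$ for every $\sigma$.
\end{enumerate}

The next lemma is a weighted form of Lewis's determinant argument \cite{Lewis}. Similar weights appear in operator scaling with prescribed marginals \cite{Franks}.

\begin{lemma}\label{lem:split}
Let $0<s<1$ and $\tau=\diag(s,1-s)$. There are transitions $1\to\tau$ and $\tau\to1$.
\end{lemma}

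\begin{proof}
Let $Y^0\in M_{2,1}^d$ have entries $\binom10,\binom01,0,\dots,0$, so that $g\mapsto gY^0$ is injective on $M_2$. Below, $g$ ranges over the lower triangular matrices. On these, $\chi(g):=|g_{11}|^s|g_{22}|^{1-s}$ is multiplicative and positively homogeneous of degree one.

Let $g_0$ maximize $\chi$ on the compact set $\{g:\|gY^0\|_Q\le1\}$, and put $Y:=g_0Y^0$. Then $\chi(g_0)>0$, $\|Y\|_Q=1$, and $\chi(g)\le\|gY\|_Q$ for all $g$. Applying this to $I+tg$ with small $t>0$ gives
\[
1+t\operatorname{Re}\Tr(g\tau)+O(t^2)\le1+t\|gY\|_Q .
\]
Hence $|\Tr(g\tau)|\le\|gY\|_Q$. By the Hahn--Banach theorem, there is a functional $\ell$ of norm at most one on $M_{2,1}^d$ with $\ell(gY)=\Tr(g\tau)$ for all $g$. In particular $\ell(Y)=1$. Represent $\ell$ as in Lemma \ref{lem:ER}. By \eqref{eq:equality},
\[
\Tr(g\tau)=\ell(gY)=\langle gW,W\rangle=\Tr(gWW^*).
\]
The matrix $WW^*-\tau$ is Hermitian and annihilates all lower triangular matrices, so it is zero. Also $VV^*=\|V\|_2^2=1$. Thus $Y:1\to\tau$.

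For the other direction, use rows in place of columns and multiply by $g$ on the right. By the last identity in \eqref{eq:equality}, the final computation becomes
\[
\Tr(g\tau)=\ell(Yg)=\langle\Lambda_A(Y)(gV),W\rangle=\langle gV,V\rangle=\Tr(gVV^*).
\]
So $VV^*=\tau$ and $WW^*=1$.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $Y^{(0)},\dots,Y^{(N-1)}$ be a chain, where $N\ge1$ and $Y^{(t)}$ acts from $H_t$ to $H_{t+1}$. There is a simple zero $X$, acting on a space that contains $H_0\oplus\dots\oplus H_N$, such that $X_j|_{H_t}=Y^{(t)}_j$ for all $j$ and all $t<N$.
\end{lemma}

\begin{proof}
We may assume that every $\sigma_t$ has trace one. By Lemma \ref{lem:split} and (T1)--(T3), we can split off or merge one eigenvalue at a time. So there are chains from $1$ to $\sigma_0$ and from $\sigma_N$ to $1$. Attach them to the given chain, and let $M$ be the length of the result. In front of it, put $M$ copies of $e_1:1\to1$ followed by $M$ copies of $e_2:1\to1$. After renumbering, we have a closed chain
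\[
Y^{(t)}:\sigma_t\to\sigma_{t+1},\qquad t\in\mathbb Z/3M\mathbb Z,
\]
with witnesses $A^{(t)}$. Here $Y^{(t)}=A^{(t)}=e_1$ for $0\le t<M$, and $Y^{(t)}=A^{(t)}=e_2$ for $M\le t<2M$.

Let $X$ and $A$ be the block tuples whose $(t+1,t)$ blocks are $Y^{(t)}$ and $A^{(t)}$, respectively, and whose other blocks vanish. Each is a direct sum multiplied by a permutation matrix, so $\|X\|_Q\le1$ and $\|A\|_{Q^\circ}\le1$. A block matrix $V=(V_{s,t})$ lies in $\ker L_A(X)$ if and only if
\begin{equation}\label{eq:recursion}
V_{s+1,t+1}=\sum_jY_j^{(s)}V_{s,t}\big(A_j^{(t)}\big)^\top\quad\text{for all }s,t.
\end{equation}
Thus each cyclic diagonal $\{V_{s,t}:s-t\equiv c\}$ is determined linearly by any one of its blocks.

Every residue $c\not\equiv0$ is congruent to $\pm c'$ with $1\le c'\le2M-1$. So $c\equiv s-t$, where one of $s,t$ lies in $[0,M)$ and the other in $[M,2M)$. For this pair the right side of \eqref{eq:recursion} is zero, and hence the whole diagonal vanishes.

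The main diagonal is determined by the scalar $V_{0,0}$, so the kernel has dimension at most one. By \eqref{eq:witness}, it contains the invertible matrix $\bigoplus_t\sigma_t^{1/2}$.
\end{proof}

\subsection{Repeating a transition}

A square transition $Y:\sigma\to\tau$ cannot simply be repeated to form a chain, since $\tau$ may differ from $\sigma$. We absorb the difference by shifting an auxiliary factor that carries an almost invariant vector. This device is borrowed from \AA berg's catalytic coherence \cite{Aberg}.

\begin{lemma}\label{lem:repeat}
Let $Y\in M_n^d$ be a square transition and let $\varepsilon>0$. There are a simple zero $X\in\overline{\bD_Q}(m)$, for some $m$, and an isometry $J:\bC^n\to\bC^m$ such that $\|X_jJ-JY_j\|\le\varepsilon$ for all $j$.
\end{lemma}

\begin{proof}
Let $Y:\sigma\to\tau$, and fix $\eta>0$ and $N\ge1$. Let $\Sigma$ be the set of all eigenvalues of $\sigma$ and of $\tau$, and let $\Gamma$ be the multiplicative group it generates. For $s\in\Sigma$, let $S_s\delta_x:=\delta_{sx}$ be the shift on $\ell^2(\Gamma)$. Since $\Gamma$ is a free abelian group of finite rank, a large cube $\Omega_0\subset\Gamma$ has a normalized indicator function $\xi$ with
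\[
\|S_s\xi-\xi\|\le\eta\quad\text{for all }s\in\Sigma .
\]
Put $\Omega:=\bigcup_{s\in\Sigma}s^{-1}\Omega_0$, and let $R\delta_x:=x\delta_x$ on finitely supported functions.

If $\sigma=\sum_ss\,p_s$ is the spectral decomposition, define a unitary on $\bC^n\otimes\ell^2(\Gamma)$ by $U_\sigma:=\sum_sp_s\otimes S_s$. It satisfies $U_\sigma(\sigma\otimes R)=(I\otimes R)U_\sigma$. Moreover,
\[
H_\sigma:=U_\sigma\big(\bC^n\otimes\ell^2(\Omega)\big)=\bigoplus_sp_s\bC^n\otimes\ell^2(s\Omega)\ \supset\ H:=\bC^n\otimes\ell^2(\Omega_0),
\]
and both spaces reduce $I\otimes R$. Define $U_\tau$ and $H_\tau$ in the same way. Let $\omega$, $\omega'$ and $\omega''$ be the restrictions of $I\otimes R$ to $H$, $H_\sigma\ominus H$ and $H_\tau\ominus H$.

By (T1) and (T2), $Y\otimes I$ is a transition from $\sigma\otimes R$ to $\tau\otimes R$ on $\bC^n\otimes\ell^2(\Omega)$. Hence
\[
\widetilde Y:=U_\tau(Y\otimes I)U_\sigma^*\big|_{H_\sigma}:\ \omega\oplus\omega'\longrightarrow\omega\oplus\omega''.
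\]
Let $\iota:\bC^n\to H$ be the isometry $y\mapsto y\otimes\xi$. Then $\|U_\sigma^*\iota-\iota\|\le\eta$ and $\|U_\tau\iota-\iota\|\le\eta$, so
\begin{equation}\label{eq:almost}
\|\widetilde Y_j\iota-\iota Y_j\|=\big\|U_\tau(Y_j\otimes I)(U_\sigma^*\iota-\iota)+(U_\tau\iota-\iota)Y_j\big\|\le2\eta .
\end{equation}

For $0\le t\le N$, put $\sigma_t:=\omega\oplus(\omega')^{\oplus(N-t)}\oplus(\omega'')^{\oplus t}$. We get a transition $Y^{(t)}:\sigma_t\to\sigma_{t+1}$ by applying $\widetilde Y$ to $\omega$ and one copy of $\omega'$, and the idle tuple to the other summands. Let $X$ be the simple zero that Lemma \ref{lem:loop} gives for this chain. Let $\iota_t$ be $\iota$, regarded as a map into the first summand of the space of $\sigma_t$. The $\iota_t$ have orthogonal ranges, so $J:=N^{-1/2}\sum_{t<N}\iota_t$ is an isometry, and
\[
X_jJ-JY_j=N^{-1/2}\sum_{t<N}\big(Y_j^{(t)}\iota_t-\iota_{t+1}Y_j\big)+N^{-1/2}(\iota_N-\iota_0)Y_j .
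\]
The terms of the sum also have orthogonal ranges. By \eqref{eq:almost}, the right side has norm at most $2\eta+2N^{-1/2}$, which is below $\varepsilon$ for suitable $\eta$ and $N$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:A}}
Part (1) is Lemma \ref{lem:quotient}. For (2), we may assume by density that $F$ is a matrix free polynomial. Let $\mu$ be the supremum of $\|F(X)\|$ over the simple zeros.

\emph{Step 1: square transitions.} Let $Y$ be a square transition, and take $X$ and $J$ from Lemma \ref{lem:repeat}. All $X_j$ and $Y_j$ are contractions, so $\|X^wJ-JY^w\|\le|w|\varepsilon$ for every word $w$. Letting $\varepsilon\to0$ gives $\|F(Y)\|\le\mu$.

\emph{Step 2: compressions.} Fix $n$. Let $\cC\subset\overline{\bD_Q}(n)$ consist of the tuples $bYc$, where $Y$ is a transition of any size and $b,c$ are scalar contractions. We claim that $\|F(bYc)\|\le\mu$.

Add direct summands from Lemma \ref{lem:split} and (T3) to $Y$, so as to obtain a square transition $Y'$ of size $m\ge n$. Then $bYc\oplus0=b'Y'c'$ for some contractions $b',c'\in M_m$. The norm of a matrix-valued polynomial in the entries of a square contraction attains its maximum at a unitary, by the singular value decomposition and the maximum principle. Using this twice, we find unitaries $U_1,U_2$ with
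\[
\|F(bYc)\|\le\|F(b'Y'c')\|\le\|F(U_1Y'U_2)\|.
\]
The claim follows from (T1) and Step 1.

\emph{Step 3: density.} It remains to show that $\cC$ is dense in $\overline{\bD_Q}(n)$. The set $\cC$ is balanced. It is also convex, by (T2) and the identity
\[
t\,bYc+(1-t)\,b'Y'c'=\begin{bmatrix}\sqrt t\,b&\sqrt{1-t}\,b'\end{bmatrix}(Y\oplus Y')\begin{bmatrix}\sqrt t\,c\\ \sqrt{1-t}\,c'\end{bmatrix}.
\]
By the Hahn--Banach theorem, it suffices to show that every functional $\ell$ of norm one on $M_n^d$ takes the value $1$ on $\cC$.

Choose $X\in\overline{\bD_Q}(n)$ with $\ell(X)=1$, and represent $\ell$ as in Lemma \ref{lem:ER}. Let $b$ and $c$ be isometries onto the ranges of $W$ and $V$, and put $Y:=b^*Xc$. By \eqref{eq:equality}, $\Lambda_A(Y)(c^*V)=b^*W$. The matrices $c^*VV^*c$ and $b^*WW^*b$ are positive definite of trace one, so $Y$ is a transition. Finally, $bYc^*\in\cC$ and $\ell(bYc^*)=\langle bb^*W,W\rangle=1$. \qed

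\section{Automatic complete boundedness}\label{sec:cb}

A \emph{quotient representation} of a unital operator algebra is a unital homomorphism onto some $M_n$ that maps the open unit ball onto the open unit ball.

\begin{corollary}\label{cor:anydim}
If $\dim E\ge2$ and $F\in M_k(\cA(E))$, then $\|F\|$ is the supremum of $\|F(X)\|$ over the points $X$ at which evaluation is a quotient representation.
\end{corollary}

\begin{proof}
By density, assume that $F$ is a matrix over the tensor algebra of a finite-dimensional subspace $E_0\subset E$ with $\dim E_0\ge2$. By Theorem \ref{thm:standard}(1), every point of $E_0$ extends to a point of $E$. Hence $\cA(E_0)\subset\cA(E)$ completely isometrically. Apply Theorem \ref{thm:A} to the ball algebra $\cA(E_0)$, and extend each simple zero to $E$. Evaluation at the extension is contractive, and it already maps the open unit ball of $\cA(E_0)$ onto that of $M_n$.
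\end{proof}

As in \cite{ST}, the next step is to conjugate a finite-dimensional object into a contractive one and keep track of the condition number. At a quotient representation, scalar norms control this number.

\begin{lemma}\label{lem:condition}
Let $\alpha:\cB\to\cA$ be a bounded isomorphism of unital operator algebras, and let $\pi:\cA\to M_n$ be a quotient representation. Then $\|\pi\circ\alpha\|_{\cb}\le\|\alpha^{-1}\|$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:standard}(3), there is an invertible $S\in M_n$ such that $\theta:=S^{-1}\pi(\alpha(\cdot))S$ is completely contractive. If $T\in M_n$ and $\|T\|<1$, then $T=\pi(f)$ with $\|f\|<1$, so
\[
\|S^{-1}TS\|=\|\theta(\alpha^{-1}(f))\|\le\|\alpha^{-1}\| .
\]
Taking the supremum over $T$ of rank one gives $\|S^{-1}\|\|S\|\le\|\alpha^{-1}\|$. Since $\pi\circ\alpha=S\theta(\cdot)S^{-1}$, the lemma follows.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:B}}
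First let $\cA=\cA(E)$. By Corollary \ref{cor:anydim}, irreducible representations separate the points of $\cA$, so $\cA$ is semisimple. Thus $\alpha$ and $\alpha^{-1}$ are bounded by Theorem \ref{thm:standard}(4). Corollary \ref{cor:anydim} and Lemma \ref{lem:condition} now give $\|\alpha\|_{\cb}\le\|\alpha^{-1}\|$.

Next let $\cA=H^\infty(\bD_Q)$. Applying Theorem \ref{thm:A}(2) to the dilates $G^{(r)}$ gives
\begin{equation}\label{eq:Hinfty}
\|G\|_Q=\sup\{\|G(rX)\|:0<r<1,\ X\text{ is a simple zero}\}
\end{equation}
for every matrix $G$ over $\cA$. Evaluation at each such $rX$ is onto a full matrix algebra. So $\cA$ is again semisimple, and $\alpha$ and $\alpha^{-1}$ are bounded.

Fix a free ultrafilter on $\mathbb N$. For a simple zero $X$, let $\pi_X(f)$ be the limit of $f((1-\frac1m)X)$ along it. This is a contractive homomorphism on $\cA$ that agrees with evaluation at $X$ on $A(\bD_Q)$. By Theorem \ref{thm:A}(1), it is a quotient representation. For $\lambda\in\bT$, the point $\lambda X$ is also a simple zero, as one sees by replacing $A$ with $\bar\lambda A$.

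Let $G=\alpha(F)$, where $F$ is a matrix of norm at most one. The bounded analytic function $\zeta\mapsto G(\zeta X)$ on the disk has radial limit $\pi_{\lambda X}(G)$ at almost every $\lambda\in\bT$. By Lemma \ref{lem:condition}, these limits have norm at most $\|\alpha^{-1}\|$. The same bound therefore holds in the disk, and \eqref{eq:Hinfty} gives $\|G\|_Q\le\|\alpha^{-1}\|$.

The last assertion of the theorem follows by applying the inequality to both $\alpha$ and $\alpha^{-1}$. \qed

\section{Classification of the algebras}\label{sec:class}

Let $E_1,E_2$ be operator spaces of dimension at least two. Either $\cA_i=\cA(E_i)$ for $i=1,2$, or the spaces $E_i=\cE_i^*$ are finite-dimensional and $\cA_i=H^\infty(\bD_{Q^i})$ for $i=1,2$. An algebra isomorphism $\alpha:\cA_1\to\cA_2$ is bounded by Theorem \ref{thm:B}. We define its \emph{constant part} $a_\alpha\in E_1^*$ and its \emph{linear part} $u_\alpha:E_1\to E_2$ by
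\[
a_\alpha(x):=\alpha(x)_0,\qquad u_\alpha(x):=\alpha(x)_1\qquad(x\in E_1).
\]

\subsection{The linear part}

The following estimate is an instance of the tensor power trick. It is important that $\|\alpha\|$ does not appear in it.

\begin{lemma}\label{lem:linear}
Every algebra isomorphism $\alpha:\cA_1\to\cA_2$ satisfies $\|u_\alpha\|_{\cb}\le1+\|a_\alpha\|$.
\end{lemma}

\begin{proof}
For an operator space $E$ and $x=(x_{ij})\in M_k(E)$, let $x^{[N]}\in M_{k^N}(\cA(E))$ be the matrix with entries $x_{i_1j_1}\cdots x_{i_Nj_N}$. We claim that
\begin{equation}\label{eq:cross}
\|x^{[N]}\|=\|x\|^N .
\end{equation}
The matrix $x^{[N]}$ is a product of $N$ ampliations of $x$, which gives one inequality. For the other, let $X:E\to M_n$ be a point, and let $X^{(t)}:E\to M_n^{\otimes N}$ be $X$ acting in the $t$-th factor. Let $\widehat X$ be the block shift with $(t-1,t)$ block $X^{(t)}$ for $1\le t\le N$. Then $\widehat X$ is a point, and the $(0,N)$ block of $x^{[N]}(\widehat X)$ is unitarily equivalent to $x(X)^{\otimes N}$. This proves \eqref{eq:cross}.

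Put $c:=(1+\|a_\alpha\|)^{-1}$. If $X$ is a point of $E_1$, then so is $c(X-a_\alpha I)$. Hence $x\mapsto c(x-a_\alpha(x)1)$ extends to a completely contractive unital endomorphism of $\cA(E_1)$. Let $\beta$ be this endomorphism followed by $\alpha$. It is completely bounded by Theorem \ref{thm:B}.

For $x\in E_1$, the element $\beta(x)$ has no constant term, and its part of degree one is $cu_\alpha(x)$. So for $x\in M_k(E_1)$, the part of degree $N$ of $\beta(x^{[N]})$ is $(cu_\alpha(x))^{[N]}$. By \eqref{eq:cross},
\[
\|cu_\alpha(x)\|^N\le\|\beta\|_{\cb}\|x\|^N .
\]
Take $N$-th roots and let $N\to\infty$.
\end{proof}

\begin{corollary}\label{cor:same}
Let $\bD_{Q^1}$ and $\bD_{Q^2}$ be NC operator balls in the same $d\ge2$ variables. If $H^\infty(\bD_{Q^1})$ and $H^\infty(\bD_{Q^2})$ consist of the same power series, then $\bD_{Q^1}=\bD_{Q^2}$. The same holds for the ball algebras.
\end{corollary}

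\begin{proof}
Apply Lemma \ref{lem:linear} to the identity map in both directions. The linear forms then carry the same matrix norms for the two balls, so the balls have the same points.
\end{proof}

\subsection{Moving the origin}

We call $\alpha$ \emph{admissible} if either $\cA_i=\cA(E_i)$ with both $E_i$ reflexive, or $\cA_i=H^\infty(\bD_{Q^i})$ and $\alpha$ is weak-* continuous. In either setting, the admissible isomorphisms include the rotations and are closed under inverses and composition. Let $B_i$ be the open unit ball of $E_i^*$. Its elements are scalar points of $E_i$.

\begin{lemma}\label{lem:biholo}
If $\alpha$ is admissible, there is a biholomorphism $\phi_\alpha:B_2\to B_1$ such that $\alpha(f)(z)=f(\phi_\alpha(z))$ for all $f\in\cA_1$ and $z\in B_2$. Moreover, $\phi_\alpha(0)=a_\alpha$ and $\phi_\alpha'(0)=u_\alpha^*$.
\end{lemma}

\begin{proof}
Define $\phi_\alpha(z)\in E_1^*$ by $\phi_\alpha(z)(x):=\alpha(x)(z)$. Characters are contractive, so $\|\phi_\alpha(z)\|\le1$. The map $\phi_\alpha$ is bounded and weak-* holomorphic, hence holomorphic, and it has the stated value and derivative at $0$.

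Suppose that $\|\phi_\alpha(z)\|=1$ for some $z\in B_2$. By reflexivity, there is a unit vector $x\in E_1$ with $\alpha(x)(z)=1$. The maximum principle then gives $\alpha(x)(0)=1$. For each $k$, the binomial series of $(1-x)^{1/k}$ converges absolutely in $\cA(E_1)$. Thus $\alpha(1-x)=g^k$ for some $g$ with $g(0)=0$, and so its homogeneous parts of degree less than $k$ vanish. Since $k$ is arbitrary, $\alpha(1-x)=0$, which contradicts injectivity.

Hence $\phi_\alpha(B_2)\subset B_1$. The formula $\alpha(f)(z)=f(\phi_\alpha(z))$ holds on the tensor algebra, and it extends to $\cA_1$ by norm or weak-* continuity. The same argument applies to $\alpha^{-1}$, and $\phi_{\alpha^{-1}}$ is the inverse of $\phi_\alpha$.
\end{proof}

We now drive $a_\alpha$ to zero by alternating rotations about $0$ and about $a_\alpha$. Such alternation is the idea behind the disc trick of \cite{DRS}. A general ball has no suitable invariant disk, so we iterate a small step and pass to the limit.

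\begin{proposition}\label{prop:recentre}
If there is an admissible isomorphism $\alpha_0:\cA_1\to\cA_2$, then $E_1$ and $E_2$ are completely isometric.
\end{proposition}

\begin{proof}
Let $r:=\|a_{\alpha_0}\|<1$ and $K:=4(1-r)^{-2}$. By the Cauchy estimates, every holomorphic map $\psi$ between open unit balls of Banach spaces satisfies
\begin{equation}\label{eq:cauchy}
\|\psi'(z)\|\le K\quad\text{and}\quad\|\psi''(z)\|\le K\qquad\text{whenever }\|z\|\le r.
\end{equation}
Put $\delta:=1/(2K)$, and choose $\lambda,\nu\in\bT$ with $\lambda(\nu-1)=-\delta$.

Suppose that $\alpha_k$ is admissible. Write $\phi_k$, $a_k$ and $u_k$ for $\phi_{\alpha_k}$, $a_{\alpha_k}$ and $u_{\alpha_k}$, and assume that $\|a_k\|\le r$. The automorphism $\psi(z):=\phi_k(\lambda\phi_k^{-1}(z))$ of $B_1$ satisfies $\psi(a_k)=a_k$ and $\psi'(a_k)=\lambda I$. Define
\[
\phi_{k+1}(z):=\bar\nu\,\psi\big(\nu\,\phi_k(\bar\lambda z)\big).
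\]
This map is induced by the admissible isomorphism $\alpha_{k+1}:=\gamma_{\bar\lambda}\,\alpha_k\,\gamma_\nu\,\alpha_k^{-1}\,\gamma_\lambda\,\alpha_k\,\gamma_{\bar\nu}$.

The segment from $a_k$ to $\nu a_k$ has length $\delta\|a_k\|$ and lies in the closed ball of radius $r$. By Taylor's formula and \eqref{eq:cauchy},
\[
\|\psi(\nu a_k)-(1-\delta)a_k\|\le K\delta^2\|a_k\|^2\le\tfrac\delta2\|a_k\|,\qquad\|\psi'(\nu a_k)-\lambda I\|\le K\delta\|a_k\| .
\]
We have $a_{k+1}=\bar\nu\psi(\nu a_k)$ and $u_{k+1}^*=\bar\lambda\psi'(\nu a_k)u_k^*$. Since $\|u_k\|\le K$, it follows that
\[
\|a_{k+1}\|\le\big(1-\tfrac\delta2\big)\|a_k\|,\qquad\|u_{k+1}-u_k\|\le K\|a_k\| .
\]
So the construction continues indefinitely, $a_k\to0$ geometrically, and $u_k$ converges in norm to an operator $u:E_1\to E_2$.

Let $b_k$ and $v_k$ be the constant and linear parts of $\alpha_k^{-1}$. We have $\phi_k^{-1}(a_k)=0$ and $(\phi_k^{-1})'(a_k)=(u_k^*)^{-1}$. Applying \eqref{eq:cauchy} to $\phi_k^{-1}$ on the segment from $0$ to $a_k$ gives
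\[
\|b_k\|\le K\|a_k\|,\qquad\|u_k^{-1}\|\le K,\qquad\|v_k-u_k^{-1}\|\le K\|a_k\| .
\]
Hence $u$ is invertible and $v_k\to u^{-1}$. By Lemma \ref{lem:linear},
\[
\|u_k\|_{\cb}\le1+\|a_k\|\qquad\text{and}\qquad\|v_k\|_{\cb}\le1+\|b_k\| .
\]
Letting $k\to\infty$ at each matrix level shows that $u$ and $u^{-1}$ are complete contractions.
\end{proof}

\subsection*{Proof of Theorems \ref{thm:C} and \ref{thm:D}}
A surjective complete isometry gives a linear change of variables. This induces completely isometric isomorphisms between all the algebras in question, and the one between the $H^\infty$ algebras is weak-* continuous.

For the converses, note that the algebras are commutative exactly when the space has dimension at most one. Such a space is determined up to complete isometry by its dimension, and the algebra is finite-dimensional only when the space is zero. So we may assume that both dimensions are at least two.

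The isomorphisms in Theorem \ref{thm:C}(1) and (2), and in the unital part of Theorem \ref{thm:D}, are admissible. Proposition \ref{prop:recentre} therefore applies. In Theorem \ref{thm:C} it gives a complete isometry of $\cE_1^*$ onto $\cE_2^*$, whose adjoint is a complete isometry of $\cE_2$ onto $\cE_1$.

Finally, an isomorphism $\OA(E_1)\to\OA(E_2)$ extends to a unital isomorphism $\alpha:\cA(E_1)\to\cA(E_2)$ with $a_\alpha=0$ and $a_{\alpha^{-1}}=0$. Then $\alpha(f)_1=u_\alpha(f_1)$ on the tensor algebra, and hence for all $f$. The same holds for $\alpha^{-1}$, so $u_\alpha$ and $u_{\alpha^{-1}}$ are inverse to each other. Both are complete contractions by Lemma \ref{lem:linear}. \qed

\medskip

The opposite space $\cE^{\mathrm{op}}$ is the operator space whose ball is $\{(X_1^\top,\dots,X_d^\top):X\in\bD_Q\}$.

\begin{corollary}
The Banach spaces $A(\bD_{Q^1})$ and $A(\bD_{Q^2})$ are linearly isometric if and only if $\cE_1$ is completely isometric to $\cE_2$ or to $\cE_2^{\mathrm{op}}$.
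\end{corollary}

\begin{proof}
Reversing words is an isometric anti-isomorphism between the ball algebras of $\cE_2$ and $\cE_2^{\mathrm{op}}$. This proves sufficiency.

Conversely, by Arazy and Solel \cite{AS}, a surjective linear isometry between unital operator algebras is a Jordan isomorphism followed by multiplication by a unitary. A ball algebra embeds in the formal power series, so it has no zero divisors and is prime. By Herstein \cite{Herstein}, a Jordan isomorphism onto a prime complex algebra is an isomorphism or an anti-isomorphism. Now apply Theorem \ref{thm:C}.
\end{proof}

\subsection{The ball of the operator Hilbert space}

Over the row ball, every automorphism of $H^\infty$ acts on scalar points as some completely isometric automorphism does \cite{DP}. Shamovich \cite[Theorem 5.2]{Sham} recently proved that the two differ by an inner automorphism. For other balls, no isometric automorphism with the right action need exist.

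Let $\bD_Q$ be the ball of Pisier's space $OH_2$ \cite[Chapter 7]{Pisier}. Thus $\|X\|_Q^2$ is the norm of the map $\Psi_X(T):=X_1TX_1^*+X_2TX_2^*$ with respect to the Hilbert--Schmidt norm. For $-1<s<1$, put
\[
g:=1-sZ_1,\qquad\varphi_s:=\big(g^{-1}(Z_1-s),\ \sqrt{1-s^2}\,g^{-1}Z_2\big).
\]
This is a M\"obius automorphism of the \emph{row} ball, and its entries belong to $A(\bD_Q)$.

\begin{proposition}\label{prop:OH}
The substitution $f\mapsto f\circ\varphi_s$ extends to an automorphism of $A(\bD_Q)$. If $s\ne0$, no isometric automorphism of $A(\bD_Q)$ acts on scalar points by $\varphi_s$.
\end{proposition}

\begin{proof}
We start with a normalization. Suppose that $\Psi_Y(P)=P$ and $\Psi_Y^*(P')=P'$, where $P$ and $P'$ are positive definite. Put
\[
M:=P^{-1/2}\big(P^{1/2}P'P^{1/2}\big)^{1/2}P^{-1/2},\qquad Y':=M^{1/2}YM^{-1/2}.
\]
Since $MPM=P'$, both $\Psi_{Y'}$ and $\Psi_{Y'}^*$ fix $M^{1/2}PM^{1/2}$. The positive map $\Psi_{Y'}^*\Psi_{Y'}$ thus has a positive definite fixed point, so it is power bounded. It is also self-adjoint, and therefore $\|Y'\|_Q=1$.

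Let $X$ be a simple zero. It is irreducible by Theorem \ref{thm:A}(1). By the Perron--Frobenius theorem for irreducible positive maps \cite{EH}, $\Psi_X$ and $\Psi_X^*$ have positive definite eigenvectors for their spectral radius $\rho^2\in(0,1]$. By the normalization, $X/\rho$ is similar to a point of $\overline{\bD_Q}$. A zero of a contractive pencil is not similar to a point of $\bD_Q$, so $\rho=1$. Hence $\Psi_X(P)=P$ for a positive definite $P$. Since $\Psi_X$ is a contraction, $\Psi_X^*(P)=P$ as well.

Put $Y:=\varphi_s(X)$, and write $g$ for $I-sX_1$. Expanding both sides gives
\[
T-\Psi_Y(T)=(1-s^2)\,g^{-1}\big(T-\Psi_X(T)\big)(g^{-1})^* .
\]
Therefore $\Psi_Y$ fixes $P$ and $\Psi_Y^*$ fixes $P':=g^*Pg$. From $X_1^*PX_1\preceq P$ we get
\[
(1-|s|)^2P\preceq P'\preceq(1+|s|)^2P.
\]
The square root is operator monotone, so $(1-|s|)I\preceq M\preceq(1+|s|)I$. For every free polynomial $f$, it follows that
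\[
\|f(\varphi_s(X))\|=\|M^{-1/2}f(Y')M^{1/2}\|\le\Big(\frac{1+|s|}{1-|s|}\Big)^{1/2}\|f\|_Q .
\]
By Theorem \ref{thm:A}(2), the substitution extends to a bounded endomorphism. It is an automorphism because $\varphi_s$ and $\varphi_{-s}$ are inverse to each other.

Now let $X:=(sI_2,\ yE_{12})$, where $E_{12}$ is a matrix unit and $y:=\sqrt{1-s^4}$. Then $\Psi_X$ is the direct sum of $s^2I_2$ and the contraction $\begin{bsmallmatrix}s^2&y^2\\0&s^2\end{bsmallmatrix}$, so $X\in\overline{\bD_Q}$. Every $h\in A(\bD_Q)$ satisfies
\[
h(X)=h(s,0)I_2+y\,\frac{\partial h}{\partial z_2}(s,0)E_{12}.
\]
If an automorphism $\beta$ acts on scalar points by $\varphi_s$, then $h:=\beta(Z_2)$ equals $\sqrt{1-s^2}\,z_2/(1-sz_1)$ there. For $s\ne0$, this gives $\|h\|_Q\ge\|h(X)\|=\sqrt{1+s^2}>\|Z_2\|_Q$.
\end{proof}

\section{Concluding remarks}

\subsection{The remaining hypotheses}

Weak-* continuity and reflexivity enter only through Lemma \ref{lem:biholo}. Theorem \ref{thm:B}, Corollary \ref{cor:same} and the non-unital part of Theorem \ref{thm:D} need neither.

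Without reflexivity that lemma is false. Let $E$ be $\ell^1$ with its maximal operator space structure, so that its points are the sequences of contractions. If $0<s_j<1$ and $s_j\to1$, then $Z_j\mapsto(Z_j+s_j)(1+s_jZ_j)^{-1}$ defines an automorphism of $\cA(E)$ whose constant part has norm one.

\subsection{Open questions}

The example above leaves one case of Theorem \ref{thm:D} undecided.

\begin{problem}
Does the unital algebra $\cA(E)$ determine $E$ up to complete isometry when $E$ is not reflexive?
\end{problem}

Proposition \ref{prop:OH} shows that a ball algebra can have more symmetries than its NC ball.

\begin{problem}
Which biholomorphic automorphisms of $\bD_Q(1)$ are induced by algebra automorphisms of $A(\bD_Q)$?
\end{problem}

\end{document}
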